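\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\CO}{\mathcal O}
\newcommand{\bn}{\mathbf n}

\begin{document}

\begin{center}
{\LARGE The Price of a Chern-Simons Level in Large-$N$ QCD$_3$}\\[0.4cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent We study the vacuum energy of three-dimensional $SU(N)$ gauge theory with a level-$k$ Chern-Simons term, in the large-$N$ limit with fixed $k$ and $\Lambda=g^2N$. According to the diagrammatic counting rules, the level changes the energy density by an amount of order $N^0$. We show that this is incompatible with confinement at $k=0$. The anomaly of the center symmetry leads to an exact inequality between the level-$k$ ground-state energy on a torus and the electric flux energies of pure Yang-Mills theory, and reflection positivity carries it over to infinite volume. It follows that every nonzero level costs an energy density that grows at least like $\sqrt N$. This changes the vacuum structure of large-$N$ QCD$_3$ with $N_f$ flavors. For $|k|<N_f/2$, the $N_f+1$ sectors that were believed to be degenerate up to $\CO(1)$ corrections are split by a parametrically larger amount. The sector without a topological field theory is the lowest one in a window of quark masses whose width is at least of order $\Lambda/\sqrt N$, rather than $\Lambda/N$. If vacuum energies expand in integer powers of $N$, the splitting occurs at leading order and the width is of order $\Lambda$.

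\tableofcontents

\section{Introduction}

The long-distance behavior of three-dimensional $SU(N)$ gauge theory is very sensitive to the Chern-Simons term
\begin{equation}
S_{\rm CS}=\frac{k}{4\pi}\int \Tr\Big(A\,dA-\frac{2i}{3}A^3\Big)~.
\end{equation}
Without it the theory is expected to confine. With it, for any $k\neq0$, the theory is expected to flow to the $SU(N)_k$ topological quantum field theory (TQFT), in which color charges are deconfined. Nevertheless, the term looks harmless in the large-$N$ limit with fixed $k$ and $\Lambda=g^2N$, because each of its insertions into a diagram costs a factor of $k/N$. The vacuum energy density $e_k$ starts at order $N^2$ and is even in $k$, so the counting rules predict that
\begin{equation}\label{defE}
\CE(k)\equiv e_k-e_0
\end{equation}
is of order $N^0$. (A quadratic dependence on $k$ was also argued for in~\cite{Cornwall}.) In this paper we show that this prediction fails if the $k=0$ theory confines.

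The quantity $\CE(k)$ matters because a single theory can have several vacua with different infrared levels. This happens in QCD$_3$, the $SU(N)_k$ theory with $N_f$ fundamental two-component quarks. Its vacuum structure has been approached from several directions:
\begin{itemize}
\item {\it Duality:} For $|k|<N_f/2$, Komargodski and Seiberg~\cite{KS} proposed that the two TQFT phases at large positive and negative quark mass are separated by a quantum phase. This phase has Nambu-Goldstone bosons and no TQFT.

\item {\it Large-$N$ diagrams:} Armoni, Dumitrescu, Festuccia and Komargodski~\cite{ADFK} applied the method of Coleman and Witten~\cite{CW}. Assuming a quark condensate, for which there is numerical evidence~\cite{KN}, they found $N_f+1$ sectors with low-energy theories
\begin{equation}\label{sectors}
{\rm Gr}(p,N_f)\otimes SU(N)_{k_p}~,\qquad k_p=k+p-\frac{N_f}{2}~,\qquad p=0,\ldots,N_f~,
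\end{equation}
where ${\rm Gr}(p,N_f)=U(N_f)/\big(U(p)\times U(N_f-p)\big)$. In their analysis these sectors are degenerate at order $N$ and split at order $N^0$. They are traversed by first-order transitions at masses of order $\Lambda/N$, and the quantum phase is one narrow step in this sequence. This picture remains in use, for instance in the recent study of domain walls~\cite{AW}.\footnote{Similar candidate vacua arise in a strong baryon magnetic field, where their splitting can be computed at weak coupling~\cite{DM}.}

\item {\it Holography:} In the D3/D7 model of~\cite{FLRT}, each unit of Chern-Simons level is a D-brane, whose tension is of order $N$. Argurio, Armoni, Bertolini, Mignosa and Niro~\cite{AABMN} added flavors. They found the sectors~\eqref{sectors}, but with a massless vacuum that contains as few Chern-Simons branes as possible, and with transitions at a nonzero critical mass. This is the earlier work closest to ours. The model is strongly coupled at its Kaluza-Klein scale, so by itself it does not decide what happens in QCD$_3$.
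\end{itemize}

We will work directly in the gauge theory. Our results, and what each of them assumes, are as follows:
\begin{itemize}
\item[1.)] Let $E_k(L)$ be the ground-state energy of Yang-Mills-Chern-Simons theory on an $L\times L$ torus, and let $\varepsilon_1\le\varepsilon_2\le\cdots$ be the lowest excitation energies in the $N^2$ electric flux sectors of the $k=0$ theory. If $k$ and $N$ are coprime, then
\begin{equation}\label{introineq}
E_k(L)-E_0(L)\ \ge\ \frac1{2N}\sum_{i=1}^N\varepsilon_i~.
\end{equation}
This inequality, and its extension to all $k$, are exact and involve no dynamical assumption.

\item[2.)] If pure Yang-Mills theory confines, in the sense spelled out in section~\ref{ssec:conf}, then for every fixed $k\ne0$ and large $N$,
\begin{equation}\label{introbound}
\CE(k)\ \ge\ c\,\Lambda^3\sqrt N~,\qquad c>0~.
\end{equation}

\item[3.)] Under the assumptions of~\cite{ADFK}, the energy of the sector $p$ in~\eqref{sectors} contains the term $\CE(k_p)$, which the diagrams miss. For $|k|<N_f/2$ this term singles out the quantum phase and makes it parametrically wider than $\Lambda/N$.
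\end{itemize}

We do not expect~\eqref{introbound} to be sharp, and we have not been able to prove the linear growth in $N$ found in holography. Linear growth does follow from~\eqref{introbound} if $\CE(k)$ has an expansion in integer powers of $N$, and we will say explicitly when we use this further assumption. With it, we also obtain an intermediate phase without assuming a quark condensate. The failure of the $\CO(1)$ splitting only requires~\eqref{introbound}.

The ingredients of the argument are old: the diamagnetic inequality~\cite{Simon,VW}, electric flux~\cite{tHooft}, the projective action of the center symmetry~\cite{Witten,GKSW}, and reflection positivity~\cite{OS,FILS}. To our knowledge, \eqref{introineq} and~\eqref{introbound} are new.

In section~\ref{sec:ymcs} we derive these two inequalities, and in section~\ref{sec:qcd} we apply them to QCD$_3$.

\section{Yang-Mills-Chern-Simons Theory at Large $N$}\label{sec:ymcs}

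\subsection{The Hamiltonian on a Torus}\label{ssec:ham}

We keep time continuous and replace space by a periodic square lattice. The spacing $a\ll\Lambda^{-1}$ is held fixed as $N\to\infty$, and the side $L$ is an even multiple of $a$. Let $X$ be the space of $SU(N)$ link variables $U$. The Hamiltonian is
\begin{equation}\label{ham}
H_k=\frac{g^2}{2}\,\nabla^\dagger\nabla+V(U)~,
\end{equation}
where $V$ is the usual plaquette potential.

For $k=0$, the wave functions are gauge-invariant functions on $X$, and $\nabla$ is the ordinary gradient $\partial$. The Chern-Simons term is of first order in time derivatives, so it acts as a magnetic field on $X$. For $k\ne0$, the wave functions are therefore gauge-invariant sections of a line bundle, and $\nabla$ is a unitary connection. The potential does not depend on $k$, and we do not add a $k$-dependent constant. We will see in section~\ref{ssec:disk} that this is the normalization relevant to QCD$_3$.

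We need three properties of~\eqref{ham}. They are familiar from the continuum, and in section~\ref{ssec:lattice} we construct a lattice Chern-Simons term that retains them.
\begin{itemize}
\item[1.)] {\it Diamagnetism:} The level enters the Euclidean path integral through a phase. Hence $Z_k(L_1,L_2,\beta)=\Tr e^{-\beta H_k}$ obeys $Z_k\le Z_0$.

\item[2.)] {\it Center symmetry:} For $i=1,2$, let $t_i$ multiply the links in direction $i$ that cross a fixed cut by $e^{2\pi i/N}$. These maps lift to unitary operators $T_i$ that commute with $H_k$. The value of $T_i\psi$ at $U$ is the value of $\psi$ at $t_i^{-1}U$, times a phase that does not depend on $\psi$. The two operators satisfy~\cite{Witten,GKSW}
\begin{equation}\label{algebra}
T_1T_2=\zeta\,T_2T_1~,\qquad \zeta=e^{2\pi ik/N}~.
\end{equation}

\item[3.)] {\it Reflection positivity:} The path integral over a spatial slab of width $L_1$ defines a positive operator $\mathcal T$, and $Z_k(rL_1,L_2,\beta)=\Tr\mathcal T^r$ for all positive integers $r$. The same holds in the other spatial direction.
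\end{itemize}
We set
\begin{equation}
q=\gcd(N,k)~,\qquad d=N/q~,
\end{equation}
so that $\zeta$ is a primitive $d$-th root of unity. The irreducible representations of~\eqref{algebra} have dimension $d$, and hence every level of $H_k$ is at least $d$-fold degenerate.

\subsection{Confinement}\label{ssec:conf}

When $k=0$ the $T_i$ commute. Their eigenvalues $e^{2\pi in_i/N}$ define the electric flux $\bn=(n_1,n_2)$~\cite{tHooft}. We choose $-N/2<n_i\le N/2$ and write $\|\bn\|=\max(|n_1|,|n_2|)$. Let $\varepsilon(\bn)$ be the lowest eigenvalue of $H_0-E_0(L)$ in the sector with flux $\bn$.

Our dynamical assumptions concern only pure Yang-Mills theory, on a single torus. We assume that there are $N$-independent constants $L$, $\kappa>0$ and $C$ such that, for large $N$:
\begin{itemize}
\item[a)] Electric flux is confined,
\begin{equation}\label{conf1}
\varepsilon(\bn)\ge\kappa\,\|\bn\|~.
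\end{equation}
\item[b)] The Casimir energy is of order one,
\begin{equation}\label{conf2}
E_0(L)\ge e_0L^2-C~.
\end{equation}
\end{itemize}

Both statements belong to the standard picture of the confined phase, for $L$ equal to a sufficiently large multiple of $\Lambda^{-1}$. Flux is carried by strings that wind around the torus. If $\sigma$ is the fundamental string tension, then both Casimir scaling and the sine law give a tension of at least $\sigma|n|/2$ for $|n|\le N/2$ units of flux, so that $\kappa\sim\sigma L$. (See~\cite{Teper} for lattice results.) As for~\eqref{conf2}, the $\CO(N^2)$ energy density is independent of the volume above a critical size~\cite{NNR}, and the remainder comes from glueballs and winding strings.

\subsection{Ground-State Degeneracy: A Logarithmic Bound}

A very short argument already shows that the level is not an $\CO(1)$ perturbation. Degeneracy and diamagnetism give $d\,e^{-\beta E_k(L)}\le Z_k\le Z_0$, so that
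\begin{equation}\label{logbound}
E_k(L)-E_0(L)\ \ge\ \frac1\beta\Big(\log d-\log\Tr e^{-\beta(H_0-E_0)}\Big)~.
\end{equation}
Below the deconfinement temperature, the last trace is of order one. At fixed $k\neq0$, the right-hand side therefore diverges like $\log N$.

It was noted in a footnote of~\cite{ADFK} that the TQFT contributes $\log N$ to the torus free energy, but this was regarded as unimportant for the vacuum structure. We see that it cannot be ignored. A phase in the path integral cannot increase the partition function, so the extra entropy must be paid for in energy. We now show that the price is much higher than~\eqref{logbound}.

\subsection{Electric Flux: An Exact Inequality}\label{ssec:exact}

The product of one level-$k$ wave function with the complex conjugate of another is a wave function of the $k=0$ theory. We will use such products as trial states for the flux sectors. There are four steps.

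\begin{itemize}
\item[1.)] {\it The trial states.} Choose orthonormal ground states $u_1,\ldots,u_d$ of $H_k$ that span an irreducible representation of~\eqref{algebra}, and assemble them into a column vector
\begin{equation}
u=\frac{1}{\sqrt d}\,(u_1,\ldots,u_d)^T~,\qquad \rho=|u|~,\qquad \int_X\rho^2=1~.
\end{equation}
Write $u=\rho v$, where $v$ is a unit vector, and define
\begin{equation}
P=vv^\dagger~,\qquad F=\rho P=\frac{uu^\dagger}{|u|}~.
\end{equation}
The phase of the line bundle cancels in $F$, so its entries are ordinary gauge-invariant functions on $X$.\footnote{We set $F=0$ where $u=0$. Then $F$ is a Lipschitz function of $u$. It therefore has finite kinetic energy, and the formulas for its derivatives below hold almost everywhere.}

The operators $T_i$ act on the components of $u$ by unitary $d\times d$ matrices $R_i$. Up to phases these are the clock and shift matrices, with $R_1R_2=\zeta^{\pm1}R_2R_1$. By property~2.) of section~\ref{ssec:ham},
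\begin{equation}\label{covariance}
F(t_i^{-1}U)=R_i\,F(U)\,R_i^\dagger~.
\end{equation}
Our trial states are
\begin{equation}
f_{bc}=\tr\big(R_1^bR_2^c\,F\big)~,\qquad b,c=0,\ldots,d-1~.
\end{equation}
It follows from~\eqref{covariance} that $f_{bc}$ has definite flux $\bn=\pm k\,(c,-b)$ mod $N$. As $(b,c)$ varies, $\bn$ takes each value in
\begin{equation}
\Gamma=(q\Z_N)^2~,\qquad |\Gamma|=d^2~,
\end{equation}
exactly once. We can therefore label the trial states as $f_\bn$ with $\bn\in\Gamma$.

\item[2.)] {\it Their norms.} The $d^2$ matrices $R_1^bR_2^c$ are an orthogonal basis for the space of $d\times d$ matrices~\cite{Schwinger}. For any matrix $G$,
\begin{equation}\label{parseval}
\sum_{b,c}\big|\tr(R_1^bR_2^c\,G)\big|^2=d\,\tr G^\dagger G~.
\end{equation}
Since $\tr F^2=\rho^2$, this gives $\sum_\bn|f_\bn|^2=d\rho^2$. We also have $|f_\bn|\le\rho$, because $f_\bn/\rho$ is the expectation value of a unitary matrix in the unit vector $v$. Thus the weights $\omega_\bn=\int_X|f_\bn|^2$ satisfy
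\begin{equation}\label{weights}
0\le\omega_\bn\le1~,\qquad \sum_{\bn\in\Gamma}\omega_\bn=d~.
\end{equation}
This is where the anomaly has its effect: at least $d$ different flux sectors must be populated.

\item[3.)] {\it Their energies.} Define
\begin{equation}
I_1=\int_X\Big(\frac{g^2}2|\partial\rho|^2+(V-E_0)\rho^2\Big)~,\qquad
I_2=\frac{g^2}2\int_X\rho^2\,\big|(1-P)\nabla v\big|^2~.
\end{equation}
Clearly $I_2\geq0$. Also $I_1\ge0$, because $I_1$ is the expectation value of $H_0-E_0$ in the gauge-invariant state $\rho$.

Since $v^\dagger\nabla v$ is imaginary, $|\nabla u|^2=|\partial\rho|^2+\rho^2|\nabla v|^2$. Dropping the component of $\nabla v$ along $v$, we find
\begin{equation}\label{kato}
E_k(L)-E_0(L)\ \ge\ I_1+I_2~.
\end{equation}
Next, $\tr(P\,\partial P)=0$ and $\tr|\partial P|^2=2|(1-P)\nabla v|^2$, so that
\begin{equation}
\tr|\partial F|^2=|\partial\rho|^2+2\rho^2\big|(1-P)\nabla v\big|^2~.
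\end{equation}
Applying~\eqref{parseval} to $F$ and to each of its derivatives, and then using~\eqref{kato}, we obtain
\begin{equation}\label{sumenergy}
\sum_{\bn\in\Gamma}\langle f_\bn|H_0-E_0|f_\bn\rangle=d\,(I_1+2I_2)\ \le\ 2d\,\big(E_k(L)-E_0(L)\big)~.
\end{equation}

\item[4.)] {\it The variational principle.} Each term on the left of~\eqref{sumenergy} is at least $\omega_\bn\,\varepsilon(\bn)$. Subject to~\eqref{weights}, the sum of these quantities is smallest when the $d$ cheapest sectors have unit weight. If $\varepsilon_1\le\varepsilon_2\le\cdots$ are the energies $\varepsilon(\bn)$ with $\bn\in\Gamma$, we conclude that
\begin{equation}\label{exact}
\boxed{\;E_k(L)-E_0(L)\ \ge\ \frac1{2d}\sum_{\bn\in\Gamma}\omega_\bn\,\varepsilon(\bn)\ \ge\ \frac1{2d}\sum_{i=1}^d\varepsilon_i\;}
\end{equation}
\end{itemize}
This holds for all $N$, $k$, $L$ and $g^2$. For $q=1$ it is~\eqref{introineq}.

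As a check, consider a particle of unit mass on a square torus of side $2\pi$, threaded by $N$ flux quanta. Translations by $2\pi/N$ obey~\eqref{algebra} with $k=1$. Without the magnetic field, the sectors are labeled by the momentum mod $N$, and $\varepsilon(\bn)=\bn^2/2$. The $N$ cheapest sectors fill a disk of area $N$, so the right-hand side of~\eqref{exact} approaches $N/8\pi$ at large $N$. The exact energy of the lowest Landau level is $N/4\pi$.

We now use~\eqref{conf1}. At most $(2r+1)^2$ elements of $\Gamma$ have $\|\bn\|\le qr$, and hence
\begin{equation}
\varepsilon_i\ \ge\ \frac{\kappa q}{2}\big(\sqrt i-1\big)~.
\end{equation}
Substituting into~\eqref{exact} and using $\sum_{i=1}^d\sqrt i\ge\frac23d^{3/2}$, we find
\begin{equation}\label{torusbound}
E_k(L)-E_0(L)\ \ge\ \kappa\Big(\frac{\sqrt{qN}}6-\frac q4\Big)\ \ge\ \kappa\Big(\frac{\sqrt N}6-\frac{|k|}4\Big)~,\qquad k\ne0~.
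\end{equation}

\subsection{From the Torus to Infinite Volume}\label{ssec:infinite}

The bound~\eqref{torusbound} grows like $L$ rather than $L^2$, so one might suspect that it describes a finite-size effect. Reflection positivity excludes this. A positive operator satisfies $\Tr\mathcal T^r\le(\Tr\mathcal T)^r$. Using this once in each spatial direction gives
\begin{equation}
Z_k(rL,rL,\beta)\ \le\ Z_k(L,rL,\beta)^r\ \le\ Z_k(L,L,\beta)^{r^2}~.
\end{equation}
Taking $\beta\to\infty$ at fixed $N$, we learn that $E_k(rL)\ge r^2E_k(L)$. Taking $r\to\infty$ then gives
\begin{equation}\label{casimir}
e_k\ \ge\ \frac{E_k(L)}{L^2}~.
\end{equation}
In other words, the Casimir energy is never positive. This step requires no knowledge of the correlation length of the level-$k$ theory, which may depend on $N$.

Combining~\eqref{conf2}, \eqref{torusbound} and~\eqref{casimir}, we arrive at our main result,
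\begin{equation}\label{main}
\boxed{\;\CE(k)\ \ge\ \frac{\kappa}{6L^2}\,\sqrt N-\frac1{L^2}\Big(\frac{\kappa|k|}4+C\Big)~,\qquad k\ne0\;}
\end{equation}
Since $\kappa/L^2\sim\Lambda^3$, this establishes~\eqref{introbound}. Several comments are in order:
\begin{itemize}
\item The constants in~\eqref{main} are physical quantities of pure Yang-Mills theory and do not involve the cutoff. The energy $\CE(k)$ also contains perturbative ultraviolet divergences, such as $k^2\Lambda^2/a$. These are of order $N^0$, and they cannot account for~\eqref{main} because we take $N\to\infty$ at fixed $a$. The bound is asymptotic, and it says little about small $N$.

\item It is easy to see what the diagrams miss. They treat the Chern-Simons action as a single-valued function, which amounts to trivializing the line bundle near one configuration. This is harmless in a weakly coupled Higgs phase, where the flux energies are tiny and~\eqref{exact} is empty. A confining wave function is instead spread over the orbits of the center symmetry, on which~\eqref{algebra} obstructs any invariant trivialization.

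\item The square root arises because~\eqref{weights} allows the weights to concentrate on the $d$ cheapest sectors. If they were spread evenly over $\Gamma$, the first inequality in~\eqref{exact} would give a bound of order $N$. We have no proof that they are.

\item Suppose that $\CE(k)$ has an expansion in integer powers of $N$. We will see in section~\ref{ssec:nocond} that it grows at most like $N$. Then~\eqref{main} leaves only one possibility,
\begin{equation}\label{integer}
\CE(k)=N\,\tau_k+\CO(1)~,\qquad \tau_k=\tau_{-k}>0\quad(k\ne0)~.
\end{equation}
\end{itemize}

\subsection{A Lattice Chern-Simons Term}\label{ssec:lattice}

It remains to exhibit a regulator with the properties listed in section~\ref{ssec:ham}. In the spirit of~\cite{Luscher}, we interpolate the lattice field to a continuum connection and evaluate $e^{iS_{\rm CS}}$ on the result.

On each link, we pass to the gauge in which the spatial component along the link vanishes, and interpolate $A_0$ linearly between the two ends. This defines a connection on the boundary of every plaquette, at all times. Parametrize this boundary by an angle $\varphi$ proportional to arc length.

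Write the plaquette holonomy as $e^{2\pi iY}$, where $Y$ is hermitian and traceless and its eigenvalues differ by less than one. Such a $Y$ exists, is unique, and depends smoothly on the links, except on a subset of $X$ of codimension three.\footnote{On this subset two eigenvalues of $Y$ differ by exactly one, so two eigenvalues of the holonomy coincide. The connection $\nabla$ has Dirac monopole singularities there, and we define $H_k$ by its quadratic form. Removing a set of codimension three does not change the form domain of $H_0$, so section~\ref{ssec:exact} is unaffected.} There is a gauge in which $A_\varphi=Y$ on the boundary, and it is unique up to $\varphi$-independent transformations. In this gauge we extend the connection inward by
\begin{equation}\label{interp}
A=\varrho^2\,Y\,d\varphi+\Big(\varrho^2A_0(\varphi,t)+(1-\varrho^2)\,\bar A_0(t)\Big)dt~.
\end{equation}
Here $\varrho\in[0,1]$ is a radial coordinate that respects the symmetries of the square, and $\bar A_0$ is the average of $A_0$ over $\varphi$. The expression~\eqref{interp} is covariant under the residual gauge transformations. Neighboring plaquettes agree on their common edge, so we obtain an $SU(N)$ connection on all of spacetime. For smooth fields it reproduces the continuum connection.

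The resulting phase $e^{iS_{\rm CS}}$ is exactly gauge invariant and is of first order in time derivatives. It therefore leads to a Hamiltonian of the form~\eqref{ham}. The three properties follow:
\begin{itemize}
\item[1.)] The level enters only through a phase, by construction.

\item[2.)] A center transformation leaves every $Y$ unchanged and twists the interpolated connection by a flat $\Z_N$ field. It is therefore a symmetry, exactly as in the continuum. The commutator of $T_1$ and $T_2$ is a constant phase. It can be evaluated on flat connections, for which the interpolation is exact, and this gives~\eqref{algebra}.

\item[3.)] Cut a slab of width $L_1$ along its middle line of sites. Since~\eqref{interp} only involves the fields on one plaquette, each half defines a kernel $K$ between the data on its two boundaries. The construction is covariant under the reflection that exchanges the halves, and this reflection reverses the sign of $S_{\rm CS}$. The kernel of the second half is thus $K^\dagger$, and $\mathcal T=K^\dagger K\ge0$.
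\end{itemize}

\section{The Vacua of Large-$N$ QCD$_3$}\label{sec:qcd}

We now add $N_f$ quarks with masses $m_i$, keeping $N_f$ fixed at large $N$. The arguments of this section are large-$N$ arguments of the same kind as those in~\cite{ADFK}. The only new input is~\eqref{main}.

\subsection{The Disk Diagram and Its Constant of Integration}\label{ssec:disk}

We adopt the assumptions of~\cite{ADFK}, in the following form:
\begin{itemize}
\item[A)] Each flavor has two branches $s_i=\pm1$, distinguished by the sign of a nonzero condensate. The branch $s_i$ exists in an $N$-independent neighborhood of $m_i=0$, and it is smoothly connected to $s_im_i\to+\infty$. A state with $p$ positive signs belongs to the sector $p$ in~\eqref{sectors}.

\item[B)] On every branch, the expectation values of local gauge-invariant operators obey the usual counting rules. Their leading terms are those of the planar $k=0$ theory, and the corrections are of relative order $1/N$.
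\end{itemize}
There is no conflict between B) and~\eqref{main}. The Chern-Simons density is not a gauge-invariant local operator, and an energy of order $N$ is a $1/N$ correction to the gluonic energy.

Let $\mathcal V_s$ be the energy density of the branch $s=(s_1,\ldots,s_{N_f})$. Its derivative with respect to $m_i$ is the condensate, which by B) is computed by disk diagrams. These have a single quark loop and are invariant under time reversal, so that
\begin{equation}\label{deriv}
\frac{\partial\mathcal V_s}{\partial m_i}=N s_i\,w'(s_im_i)+\CO(1)~,\qquad w(m)=w(0)-\Sigma\,m+\CO(m^2)~.
\end{equation}
The function $w$ does not depend on $N$, $N_f$ or $k$, and $\Sigma>0$ is the condensate per color.

Equation~\eqref{deriv} determines $\mathcal V_s$ only up to a constant, which can depend on $s$. In~\cite{ADFK} this constant is the same on all branches up to $\CO(1)$, because the diagrams are insensitive to reversing the sign of a single flavor. However, time reversal only relates branches in which all signs, as well as $k$, are reversed.

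We can fix the constant by following each branch to $s_im_i=M$, where $M\gg\Lambda$ is independent of $N$. There the quark determinants have two effects:
\begin{itemize}
\item They shift the level from $k$ to $k_p$. This factor is a pure phase, in accord with the normalization of~\eqref{ham}.
\item They add local, gauge-invariant, single-trace operators with $N$-independent coefficients to the action. By B), these shift the energy by $N$ times their planar expectation values, up to $\CO(1)$. The $\mathsf T$-odd operators have no planar expectation value, and the $\mathsf T$-even ones do not depend on $s_i$. The shift is thus the same on all branches, and we identify it with $Nw(M)$ per flavor.
\end{itemize}
Hence $\mathcal V_s=e_{k_p}+NN_f\,w(M)+\CO(1)$ at this point. Integrating~\eqref{deriv} back to small masses, we find
\begin{equation}\label{branch}
\mathcal V_s=e_0+N\sum_{i=1}^{N_f}w(s_im_i)+\CE(k_p)+\CO(1)~.
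\end{equation}
Without the term $\CE(k_p)$, this is the result of~\cite{ADFK}. By~\eqref{main}, that term cannot be absorbed into the $\CO(1)$ remainder.

\subsection{The Quantum Phase}\label{ssec:quantum}

Let us turn on a flavor-singlet mass $m_i=m$, and label the sectors by their infrared level $j=k_p$. Dropping $j$-independent terms, \eqref{branch} becomes
\begin{equation}\label{vj}
\mathcal V_j(m)=\CE(j)-N\,j\,h(m)+\CO(1)~,\qquad k-\frac{N_f}2\le j\le k+\frac{N_f}2~,
\end{equation}
where
\begin{equation}
h(m)=w(-m)-w(m)=2\Sigma\,m+\CO(m^3)~.
\end{equation}
The sectors that appear as we dial $m$ are thus determined by the lower convex hull of the function $\CE(j)$, which is a property of the theory without quarks.

Suppose that $|k|<N_f/2$. Then $j=0$ is allowed, and it labels the quantum phase of~\cite{KS}. All other sectors have $1\le|j|\le N_f$. It follows from~\eqref{main} and~\eqref{vj} that, for small $m$,
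\begin{equation}\label{splitting}
\mathcal V_j(m)-\mathcal V_0(m)\ \ge\ \frac{\kappa}{6L^2}\sqrt N-NN_f\,|h(m)|-\CO(1)~,\qquad j\ne0~.
\end{equation}
We draw the following conclusions:
\begin{itemize}
\item[1.)] The massless theory does not have $N_f+1$ sectors that are degenerate up to $\CO(1)$. The lowest sector is unique, with symmetry breaking
\begin{equation}
U(N_f)\ \longrightarrow\ U\Big(\frac{N_f}2+k\Big)\times U\Big(\frac{N_f}2-k\Big)
\end{equation}
and no TQFT. Every other sector lies above it by an energy density of order $\Lambda^3\sqrt N$ or more. For $k=0$ this is the pattern of Vafa and Witten~\cite{VW}. Here it is selected for all $|k|<N_f/2$. The additive renormalization of $m$, which is of order $k\Lambda/N$, is too small to affect this statement.

\item[2.)] For any fixed $\delta>0$ and large $N$, this sector remains the lowest one throughout the window
\begin{equation}\label{window}
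|m|\ \le\ (1-\delta)\,\frac{\kappa}{12\,N_f\,\Sigma\,L^2}\;\frac1{\sqrt N}\ \sim\ \frac{\Lambda}{\sqrt N}~.
\end{equation}
In particular, none of the transitions predicted in~\cite{ADFK} at $|m|\sim\Lambda/N$ takes place there.

\item[3.)] If we also assume~\eqref{integer}, the degeneracy is lifted at order $N$, which is the order of the disk itself. The quantum phase then has a width of order $\Lambda$. Provided that the branches extend that far, its edges $m_\pm$ are determined by
\begin{equation}\label{edges}
h(m_+)=\min_{j>0}\frac{\tau_j}{j}~,\qquad h(m_-)=-\min_{j<0}\frac{\tau_j}{|j|}~,
\end{equation}
where $j$ runs over the range in~\eqref{vj}.
\end{itemize}
When $|k|=N_f/2$, the same reasoning shows that the trivial phase $j=0$ is the lowest one in the window~\eqref{window}. When $|k|>N_f/2$, all sectors have $j\ne0$, and our bound does not order them. In that case~\eqref{vj} shows that they become degenerate at some mass only if $\CE(j)$ is an affine function of $j$ over the relevant range, up to $\CO(1)$. This is a dynamical question, which the counting rules do not settle.

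\subsection{An Intermediate Phase Without Assuming a Condensate}\label{ssec:nocond}

The main assumption of~\cite{ADFK} is that the condensate does not vanish. The alternative considered there is that the symmetric point is stable, so that the two TQFT phases could meet at a conformal field theory at $m=0$. Let us see what can be said if we drop A) and keep B).

Take $k=0$ and even $N_f$, and let $\mathcal V(m)$ be the true vacuum energy density as a function of the flavor-singlet mass. It is concave, because $m$ enters the Hamiltonian linearly, and it is even, by time reversal. Hence
\begin{equation}\label{concave}
\mathcal V(m)\le\mathcal V(0)~.
\end{equation}

To compute $\mathcal V(0)$, give half of the flavors the mass $m$ and the other half the mass $-m$. This theory has a positive measure and no induced level. For $m\ne0$, its energy density is $e_0+NN_f\,w(|m|)+\CO(1)$. This energy is also concave in $m$, and a sequence of concave functions that converges away from a point also converges at that point. Thus $\mathcal V(0)=e_0+NN_f\,w(0)+o(N)$.

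On the other hand, the branch that is smoothly connected to large positive singlet mass has the energy~\eqref{branch}, with all $s_i=1$ and $k_p=N_f/2$. By~\eqref{concave}, it can only be the true vacuum at a fixed $m>0$ if
\begin{equation}\label{threshold}
N_f\big(w(0)-w(m)\big)\ \ge\ \frac{\CE(N_f/2)}{N}-o(1)~.
\end{equation}
This has two consequences:
\begin{itemize}
\item The TQFT phase is expected to set in at a mass that does not grow with $N$. Choosing $N_f=2j$, we find that $\CE(j)$ grows at most like $N$. This is the upper bound used in~\eqref{integer}.

\item If~\eqref{integer} holds, the right-hand side of~\eqref{threshold} tends to $\tau_{N_f/2}>0$, while the left-hand side vanishes as $m\to0$. The branch must therefore give way to a different large-$N$ phase at a nonzero, $N$-independent mass, and similarly for $m<0$. The two asymptotic phases cannot meet at $m=0$, whether at a conformal field theory or at a first-order transition.
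\end{itemize}
Given confinement, B) and~\eqref{integer}, an intermediate regime of width $\sim\Lambda$ is therefore unavoidable. This argument does not show that the quark bilinear is its order parameter.

\subsection{Holography and the Bosonic Duals}

In the model of~\cite{FLRT,AABMN}, the Chern-Simons branes do not interact at leading order, so that $\tau_j=\tau|j|$. Substituting this into~\eqref{vj} reproduces the structure found in~\cite{AABMN}. For $|k|<N_f/2$, the sectors with $j\ge0$ are degenerate where $h(m)=\tau$, the sectors with $j\le0$ are degenerate where $h(m)=-\tau$, and the quantum phase lies in between. Our results show that a parametrically wide quantum phase is required by confinement and is not an artifact of that model. They do not show that $\tau_j$ is linear in $|j|$.

In~\cite{ADFK}, the sectors~\eqref{sectors} were reproduced by bosonic duals whose scalar potentials are tuned to have two degenerate minima at the massless point. For $|k|<N_f/2$ there are two such duals, one for $j\ge0$ and one for $j\le0$. It follows from~\eqref{splitting} that they cannot be tuned in this way at the same quark mass, even to $\CO(1)$ accuracy in the energy. Their transition points are separated by at least the window~\eqref{window}.

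Finally, the argument of~\cite{ADFK} that the transitions are of first order relies on their occurring at parametrically small masses, where both branches of each flavor exist. If~\eqref{integer} holds, the edges of the quantum phase lie at $|m|\sim\Lambda$, and a branch may terminate before~\eqref{edges} is reached. A nonzero condensate in the massless theory then no longer determines the order of these transitions. In particular, the large-$N$ limit does not by itself exclude the minimal phase diagram of~\cite{KS}.

\begin{thebibliography}{99}

\bibitem{Cornwall} J.~M.~Cornwall, ``On the phase transition in $D=3$ Yang-Mills Chern-Simons gauge theory,'' hep-th/9602157.

\bibitem{KS} Z.~Komargodski and N.~Seiberg, ``A symmetry breaking scenario for QCD$_3$,'' arXiv:1706.08755.

\bibitem{ADFK} A.~Armoni, T.~T.~Dumitrescu, G.~Festuccia and Z.~Komargodski, ``Metastable vacua in large-$N$ QCD$_3$,'' arXiv:1905.01797.

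\bibitem{CW} S.~Coleman and E.~Witten, ``Chiral symmetry breakdown in large-$N$ chromodynamics,'' Phys.\ Rev.\ Lett.\ {\bf 45} (1980) 100.

\bibitem{KN} N.~Karthik and R.~Narayanan, ``Bilinear condensate in three-dimensional large-$N_c$ QCD,'' arXiv:1607.03905.

\bibitem{AW} A.~Armoni and J.~Whittle, ``Domain walls in large-$N$ QCD$_3$,'' arXiv:2607.05551.

\bibitem{DM} T.~T.~Dumitrescu and J.~Maldacena, ``Chern-Simons QED$_3$ and QCD$_3$ in a magnetic field,'' arXiv:2612.36319.

\bibitem{FLRT} M.~Fujita, W.~Li, S.~Ryu and T.~Takayanagi, ``Fractional quantum Hall effect via holography: Chern-Simons, edge states, and hierarchy,'' arXiv:0901.0924.

\bibitem{AABMN} R.~Argurio, A.~Armoni, M.~Bertolini, F.~Mignosa and P.~Niro, ``Vacuum structure of large $N$ QCD$_3$ from holography,'' arXiv:2006.01755.

\bibitem{Simon} B.~Simon, ``Universal diamagnetism of spinless Bose systems,'' Phys.\ Rev.\ Lett.\ {\bf 36} (1976) 1083.

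\bibitem{VW} C.~Vafa and E.~Witten, ``Parity conservation in quantum chromodynamics,'' Phys.\ Rev.\ Lett.\ {\bf 53} (1984) 535; ``Eigenvalue inequalities for fermions in gauge theories,'' Commun.\ Math.\ Phys.\ {\bf 95} (1984) 257.

\bibitem{tHooft} G.~'t~Hooft, ``A property of electric and magnetic flux in non-Abelian gauge theories,'' Nucl.\ Phys.\ B {\bf 153} (1979) 141.

\bibitem{Witten} E.~Witten, ``Supersymmetric index of three-dimensional gauge theory,'' hep-th/9903005.

\bibitem{GKSW} D.~Gaiotto, A.~Kapustin, N.~Seiberg and B.~Willett, ``Generalized global symmetries,'' arXiv:1412.5148.

\bibitem{OS} K.~Osterwalder and E.~Seiler, ``Gauge field theories on a lattice,'' Annals Phys.\ {\bf 110} (1978) 440.

\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, ``Phase transitions and reflection positivity. I,'' Commun.\ Math.\ Phys.\ {\bf 62} (1978) 1.

\bibitem{Teper} B.~Bringoltz and M.~Teper, ``Closed $k$-strings in $SU(N)$ gauge theories: 2+1 dimensions,'' arXiv:0802.1490; A.~Athenodorou and M.~Teper, ``$SU(N)$ gauge theories in 2+1 dimensions: glueball spectra and $k$-string tensions,'' arXiv:1609.03873.

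\bibitem{NNR} R.~Narayanan, H.~Neuberger and F.~Reynoso, ``Phases of three dimensional large $N$ QCD on a continuum torus,'' arXiv:0704.2591.

\bibitem{Schwinger} J.~Schwinger, ``Unitary operator bases,'' Proc.\ Nat.\ Acad.\ Sci.\ {\bf 46} (1960) 570.

\bibitem{Luscher} M.~L\"uscher, ``Topology of lattice gauge fields,'' Commun.\ Math.\ Phys.\ {\bf 85} (1982) 39; N.~Seiberg, ``Topology in strong coupling,'' Phys.\ Lett.\ B {\bf 148} (1984) 456.

\end{thebibliography}

\end{document}
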